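\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ba}{\backslash}
\newcommand{\mi}{\mathtt{i}}

\title{Manifolds with the spectrum of a spherical orbifold}
\author{Claude}
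\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a singular orbifold lens space of odd dimension at least five is not isospectral to any closed real analytic Riemannian manifold.
Nothing is assumed about the curvature or the topology of the manifold, and analyticity is unnecessary when the group has even order.
The result extends to all spherical orbifolds of these dimensions, apart from an explicit class of groups in dimensions $\equiv1\pmod 4$.
For the proof, we show that Ikeda's formula for the spectral generating function is forced by the position of the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq3$ and let $\Gamma$ be a finite subgroup of $\Ot(2n)$.
The quotient $\Gamma\ba S^{2n-1}$ of the unit sphere is a Riemannian orbifold, called an \emph{orbifold lens space} when $\Gamma$ is a cyclic subgroup of $\SO(2n)$.
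This article is about the following question:
\begin{quote}
\emph{Which closed Riemannian manifolds, of arbitrary curvature and topology, can be isospectral to $\Gamma\ba S^{2n-1}$?}
\end{quote}
Spectra are those of the Laplace--Beltrami operator on functions, with multiplicities.

Lauret~\cite{Lauret}, extending \cite{LMR}, decided when two quotients of the sphere by finite subgroups of a maximal torus are isospectral, in terms of the one-norm on certain lattices.
He also found a lens space and a singular orbifold lens space whose Laplacians become isospectral after twisting by characters.
Without the twist, a manifold and a singular orbifold with a common Riemannian cover are never isospectral \cite{GR,DGGW}.
Whether the spectrum detects singularities in the absence of a common cover is a well-known question in the spectral geometry of orbifolds (see \cite{Gittins}).

Our aim is to remove the common cover for spherical orbifolds.
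The difficulty is that the singular strata contribute to the heat invariants in the same degrees as the curvature of the competing manifold.

\subsection{Method}
The eigenvalues of $S^{2n-1}$ are $\lambda_k=k(k+2n-2)$ for $k\geq0$.
We say that a closed connected Riemannian manifold $M$ of dimension $2n-1$ has \emph{spherical eigenvalues} if each of its eigenvalues is some $\lambda_k$.
Its spectrum is then encoded by the generating function
\begin{equation}
F_M(z)=\sum_{k\geq0}\mult_M(\lambda_k)\,z^k .
\end{equation}
Write $M=\Pi\ba X$, where $X$ is the universal cover and $\Pi=\pi_1(M)$.

All geodesics of such an $M$ are closed.
If $|\Pi|$ is even, known rigidity theorems show that $X$ is round.
If $|\Pi|$ is odd these theorems do not apply, and we proceed in three steps.
First, analytic continuation of the wave trace shows that $X$ also has spherical eigenvalues.
Next, the characters of $\Pi$ on the eigenspaces of $X$ have rational generating functions, and these satisfy a functional equation.
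Finally, Morse theory and Smith theory bound the number of their poles.
The bound leaves only one possibility for the numerator.

\subsection{Results}
Assume that $M$ is real analytic, that it has spherical eigenvalues, and that $\lambda_k$ and $\lambda_{k+1}$ both occur for infinitely many $k$.
Theorem~\ref{thm:description} produces a fixed point free representation $\rho:\Pi\to\Ot(2n)$ such that
\begin{equation}\label{eq:intro}
F_M(z)=\frac{1}{|\Pi|}\sum_{\gamma\in\Pi}\frac{1-z^2}{\det(I-z\rho(\gamma))}.
\end{equation}
Moreover, $M$ and the spherical space form $\rho(\Pi)\ba S^{2n-1}$ remain isospectral after twisting by any representation of $\Pi$.
Consequently, the lattice description in \cite{Lauret} holds for every such $M$ with cyclic fundamental group (Corollary~\ref{cor:cyclic}).

Call $\Gamma$ \emph{exceptional} if all of the following hold: $n$ is odd, $-I\in\Gamma$, the order of $\Gamma$ is an odd multiple of $2^{2n-1}$, and $\Gamma$ lies in no maximal torus of $\SO(2n)$.
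Our main result is the following (Theorem~\ref{thm:main}).
\begin{quote}
\emph{Suppose that $\Gamma$ is not exceptional and that $\Gamma\ba S^{2n-1}$ has a singular point.
Then no closed real analytic Riemannian manifold is isospectral to $\Gamma\ba S^{2n-1}$.
If $|\Gamma|$ is even, no closed smooth Riemannian manifold is.}
\end{quote}
This covers all orbifold lens spaces of dimension $2n-1\geq5$ and all spherical orbifolds of dimensions $7,11,15,\dots$.

The answer is not complete.
We do not settle the case of smooth non-analytic manifolds when $|\Gamma|$ is odd, nor the exceptional groups, and we do not prove that $M$ has constant curvature when $|\Pi|$ is odd (see \S\ref{subsec:remarks}).

\subsection{Examples}
Let $\Gamma_{q,s}\subset\SO(2n)$ be generated by the rotation with angles $2\pi s_1/q,\dots,2\pi s_n/q$.
The tables in \cite{Lauret} illustrate the scope of the theorem:
\begin{enumerate}
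\item the singular quotients of $S^5$ by $\Gamma_{15,(1,2,6)}$ and $\Gamma_{15,(1,3,4)}$ are isospectral to each other, but by Theorem~\ref{thm:main} to no analytic manifold;
\item the theorem has no twisted analogue, since the singular quotient of $S^5$ by $\Gamma_{7,(0,1,2)}$ is twisted isospectral to the lens space $\Gamma_{7,(1,2,3)}\ba S^5$.
\end{enumerate}

\subsection{Previous results}
Formula \eqref{eq:intro} for spherical space forms is due to Ikeda~\cite{Ikeda}.
Dryden, Gordon, Greenwald and Webb~\cite{DGGW} showed that singular strata of odd codimension are audible.
Sutton~\cite{Sutton} replaced the hypothesis of a common cover by that of isospectral covers.
In Theorem~\ref{thm:description}, isospectrality of the covers is part of the conclusion.
Linowitz and Meyer~\cite{LM} studied the question among locally symmetric spaces of nonpositive curvature.
Gittins et al.~\cite{Gittins} proved that the spectra on functions and on $1$-forms together detect singular sets of codimension at most three.

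The relation between periodic geodesic flows and eigenvalue clusters goes back to Duistermaat and Guillemin~\cite{DG}.
The use of integrality to turn an asymptotic expansion of multiplicities into a polynomial is due to Colin de Verdi\`ere~\cite{CdV}.
Zelditch~\cite{Zelditch} studied metrics with the multiplicities of a sphere or a real projective space.
Liu, Xu and Zhi~\cite{LXZ} deduce spectral rigidity of real projective space from the theorem of Lin and Schmidt~\cite{LS}, and they describe earlier work of Nifa on space forms of even order.
Proposition~\ref{prop:period} follows the same route.
The new part of the present article is Section~\ref{sec:description}, which treats odd order, and its application to singular orbifolds.

\section{Preliminaries}
This section collects the facts on spherical orbifolds, wave traces and closed geodesics that will be used.
Throughout, $n\geq3$.

\subsection{Spectra of spherical orbifolds}
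Let $\mathcal H_k$ be the space of harmonic homogeneous polynomials of degree $k$ on $\R^{2n}$.
It is the $\lambda_k$-eigenspace of $S^{2n-1}$, and for $g\in\Ot(2n)$ one has
\begin{equation}\label{eq:Molien}
\sum_{k\geq0}\tr(g|\mathcal H_k)\,z^k=\frac{1-z^2}{\det(I-zg)}.
\end{equation}
The generating function $F_\Gamma(z)$ of $\Gamma\ba S^{2n-1}$ is the average of \eqref{eq:Molien} over $\Gamma$.
If $\Gamma$ lies in a maximal torus, then by \cite{Lauret}
\begin{equation}\label{eq:theta}
F_\Gamma(z)=\frac{\vartheta_{\mathcal L}(z)}{(1-z^2)^{n-1}},
\qquad
\vartheta_{\mathcal L}(z)=\sum_{\mu\in\mathcal L}z^{\|\mu\|_1},
\end{equation}
where $\mathcal L\subset\Z^n$ is the lattice of weights that are trivial on $\Gamma$.

\begin{lemma}\label{lem:spherical}
\begin{enumerate}
\item The number $\lambda_k$ is an eigenvalue of $\Gamma\ba S^{2n-1}$ for all large even $k$, and for all large $k$ if $-I\notin\Gamma$.
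\item If $F_\Gamma=F_{\Gamma'}$ and $\Gamma'$ acts freely on $S^{2n-1}$, then so does $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\neq\pm I$ the poles of \eqref{eq:Molien} have order at most $2n-2$, so $\tr(g|\mathcal H_k)=O(k^{2n-3})$.
Since $\dim\mathcal H_k$ grows like $k^{2n-2}$, this gives (1).

Part (2) is a case of the result of \cite{GR,DGGW} mentioned above.
Indeed, the function
\[
\frac1{|\Gamma|}\sum_{g\in\Gamma}\frac1{\det(I-zg)}-\frac1{|\Gamma'|\,(1-z)^{2n}}
\]
is bounded as $z\to1^-$.
The top order pole gives $|\Gamma|=|\Gamma'|$.
The terms with $g\neq I$ are positive for $0<z<1$, so each of them is bounded.
Hence no such $g$ has the eigenvalue $1$.
\end{proof}

\subsection{Wave traces}
Let $Y$ be a closed connected Riemannian manifold of dimension $2n-1$, with unit tangent bundle $SY$ and geodesic flow $G^t$.
Set
\[
A=\sqrt{\Delta+(n-1)^2}.
\]
Thus $Y$ has spherical eigenvalues if and only if $e^{2\pi\mi A}=\Id$.
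Let $K(t,x,y)$ be the kernel of $\cos(tA)$.
For an isometry $\gamma$ of $Y$, which also acts on $SY$, we put
\[
W_\gamma(t)=\operatorname{Tr}\big(\gamma\cos(tA)\big),
\qquad
C_{\gamma,t}=\{v\in SY: G^tv=\gamma v\}.
\]
Note that $C_{\gamma,-t}=-C_{\gamma,t}$.
We use three standard facts.

\smallskip
\noindent(W1) \textsl{Finite propagation speed.}
The kernel $K$ vanishes where $\dist(x,y)>|t|$.
Hence $W_\gamma$ vanishes near $t=0$ if $\gamma$ has no fixed point.

\smallskip
\noindent(W2) \textsl{Parity.}
The trace $W_1$ is smooth for small $t>0$, and as $t\to0^+$ it has an asymptotic expansion in odd powers of $t$.
Indeed, Hadamard's parametrix (\cite[\S17.4]{Hormander}) writes $K$, for small $t$, as
\[
|t|\sum_{l=0}^{J}u_l(x,y)\,\chi_+^{\,l-n}\big(t^2-\dist(x,y)^2\big)
\]
plus a remainder which vanishes outside the light cone and is as smooth as we wish for large $J$.
The terms with $l<n$ are supported on the cone, and the others give odd powers of $t$ on the diagonal.

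\smallskip
\noindent(W3) \textsl{The clean trace formula.}
The distribution $\operatorname{Tr}(\gamma e^{-\mi tA})$ is smooth near $t_0$ if $C_{\gamma,t_0}=\emptyset$.
Suppose that $t_0$ is isolated among the times with $C_{\gamma,t}\neq\emptyset$, and that $C_{\gamma,t_0}$ is a clean fixed point set of $\gamma^{-1}G^{t_0}$.
Then, near $t_0$, a component of dimension $d$ contributes $\int_0^\infty a(s)e^{-\mi s(t-t_0)}ds$, where $a$ is a classical symbol of order $(d-1)/2$.
This is \cite[Thm.~4.5]{DG}, whose proof by clean composition applies equally to the Fourier integral operator $\gamma e^{-\mi tA}$.

\smallskip
We also need the analytic form of the Poisson relation.
It is known, and we recall its derivation.

\begin{lemma}\label{lem:analytic}
Let $Y$ be real analytic.
Then $K$ is analytic near $(t,x,y)$ unless there is a unit speed geodesic $c$ with $c(0)=y$ and $c(t)=x$.
Moreover, $W_1$ is analytic near $t$ if $C_{1,t}=\emptyset$.
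\end{lemma}

\begin{proof}
The kernel $K$ solves a wave equation in $(t,x)$ and another in $(t,y)$.
By \cite[Thm.~8.6.1]{Hormander}, a covector $(t,x,y;\tau,\xi,\eta)$ in its analytic wave front set satisfies $|\tau|=|\xi|=|\eta|\neq0$.
Record it by $(t,v,w)$, where $v=-\xi^\sharp/\tau$ and $w=-\eta^\sharp/\tau$ are unit vectors.

Analytic singularities propagate along the bicharacteristics of both equations \cite{Hormander71}.
Therefore $(0,G^{s-t}v,G^{-s}w)$ is also in the wave front set, for every $s$.
By (W1), these two vectors have the same base point.
Differentiating in $s$ gives $G^{-t}v=-w$, which proves the first assertion.

Since $\tau\neq0$, we may restrict $K$ to the diagonal and integrate over $Y$ (see \cite[\S8.5]{Hormander}).
Only covectors with $x=y$ and $\xi+\eta=0$ contribute to the singularities of the result.
They satisfy $w=-v$, hence $G^tv=v$.
\end{proof}

\subsection{Manifolds all of whose geodesics are closed}
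The next statement gathers several known theorems.

\begin{theorem}\label{thm:known}
Let $M=\Pi\ba X$ be a closed connected Riemannian manifold of dimension $2n-1\geq5$ all of whose geodesics are closed, with universal cover $X$.
\begin{enumerate}
\item $X$ is homeomorphic to $S^{2n-1}$ {\rm(Bott--Samelson--McCleary, see \cite[Thm.~1.1]{ALR})}.
\item All prime closed geodesics of $X$ have the same length $L$ {\rm(\cite[Thm.~A]{RW})}.
\item $\vol(X)=(L/2\pi)^{2n-1}\vol(S^{2n-1})$ {\rm(\cite{Weinstein,Yang})}.
\item If $|\Pi|$ is even, then $X$ is a round sphere {\rm(\cite{LS}, \cite[Thm.~A]{ALR})}.
\item If $M$ is orientable and spin, then the energy on its free loop space is a Morse--Bott function, all indices are even, and all negative bundles are orientable {\rm(\cite{Wilking}, \cite[Cor.~C]{RW})}.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:period}
Let $M=\Pi\ba X$ have spherical eigenvalues.
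Then $G^{2\pi}=\Id$ on $SM$, so Theorem~\ref{thm:known} applies.
\begin{enumerate}
\item If $|\Pi|$ is even, then $M$ has constant curvature one.
\item If $|\Pi|$ is odd, then $L=2\pi/j$ for a positive integer $j$.
Moreover, $j$ divides $k+n-1$ for all but finitely many of the eigenvalues $\lambda_k$ of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $e^{2\pi\mi A}=\Id$, Egorov's theorem gives $G^{2\pi}=\Id$ on $SM$.
On $SX$, the map $G^{2\pi}$ is thus a deck transformation $\sigma\in\Pi$.
The map $v\mapsto-v$ commutes with $\sigma$ and conjugates $G^{2\pi}$ to its inverse, so $\sigma^2=1$.
Hence $j:=2\pi/L$ lies in $\frac12\Z$, and in $\Z$ when $|\Pi|$ is odd.

If $|\Pi|$ is even, then $X$ is round of radius $1/j$, so $j^2\lambda_l=\lambda_k$ for infinitely many pairs $(l,k)$.
This equation reads
\[
\big(j(l+n-1)\big)^2-(k+n-1)^2=(j^2-1)(n-1)^2 .
\]
A nonzero number is a difference of squares of elements of $\frac12\Z$ in only finitely many ways.
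Hence $j=1$, which proves (1).

For (2), let $i$ be the number of conjugate points in $(0,L)$ along a geodesic of $X$, with multiplicities.
All normal Jacobi fields are periodic, so the $m$-th iterate of a prime geodesic has index $mi+(m-1)(2n-2)$ in the free loop space $\Lambda X$.
For $m\geq2$ this is at least $i+2$.
By Morse theory, the lowest nonzero group $H_*(\Lambda X,X;\F_2)$ has degree $i$.
Since $X$ is a homotopy sphere, $i=2n-2$.
So there are $4(n-1)$ conjugate points in $(0,L]$, and the Maslov factor at time $L$ is trivial.

By \cite[\S3]{DG}, the operator $e^{\mi LA}$ on $X$ is then pseudodifferential with principal symbol $1$.
Thus $e^{2\pi\mi(k+n-1)/j}\to1$ along the eigenvalues of $M$, and (2) follows.
\end{proof}

\section{Description of spectra}\label{sec:description}
We now determine the spectrum of a manifold with spherical eigenvalues.
We show in \S\ref{subsec:generating} that its generating functions are rational, pass to the universal cover in \S\ref{subsec:cover}, and count poles in \S\ref{subsec:geodesics}.

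\subsection{Generating functions}\label{subsec:generating}
Let $Y$ have spherical eigenvalues, and let $E_k$ be its real $\lambda_k$-eigenspace, which may be zero.
For an isometry $\gamma$ we set
\[
F_\gamma(z)=\sum_{k\geq0}\tr(\gamma|E_k)\,z^k .
\]

Suppose that $\gamma$ has finite order.
The geodesic flow is a locally free circle action, so $C_{\gamma,t}\neq\emptyset$ for only finitely many $t$ modulo $2\pi$, all of them in $2\pi\Q$.
For these $t$, the map $\gamma^{-1}G^t$ has finite order and preserves the contact form.
Its fixed point set is therefore clean, and its components are contact submanifolds.
We write $2r_{\gamma,t}-1$ for the largest of their dimensions, and $r_{\gamma,t}=0$ if $C_{\gamma,t}=\emptyset$.
Then $r_{\gamma,-t}=r_{\gamma,t}$.

\begin{proposition}\label{prop:rational}
Let $Y$ have spherical eigenvalues, and let $\gamma$ belong to a finite group of isometries acting freely on $Y$.
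Then there is a polynomial $h_\gamma$ such that
\begin{equation}\label{eq:rational}
F_\gamma(z)=\frac{h_\gamma(z)}{\prod_{t\in\R/2\pi\Z}(1-e^{\mi t}z)^{r_{\gamma,t}}}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:functional}
F_\gamma(1/z)=-z^{2n-2}F_\gamma(z),
\end{equation}
and $W_\gamma$ has discrete support.
\end{proposition}

\begin{proof}
The numbers $\tr(\gamma|E_k)$ are the Fourier coefficients of the periodic distribution $\operatorname{Tr}(\gamma e^{-\mi tA})$.
By (W3) and a partition of unity on the circle,
\begin{equation}\label{eq:expansion}
\tr(\gamma|E_k)=\sum_{t\in\R/2\pi\Z}p_{\gamma,t}(k)\,e^{\mi kt}+O(1/k),
\end{equation}
where $p_{\gamma,t}$ is a polynomial of degree less than $r_{\gamma,t}$.
The same holds for the powers of $\gamma$.
Hence the multiplicity in $E_k\otimes\mathbb C$ of a character of $\langle\gamma\rangle$ is a polynomial plus $O(1/k)$, on each residue class modulo a suitable integer.
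Its differences of high order are integers tending to zero, so they eventually vanish.
Thus the multiplicity is eventually a polynomial on each class.
It follows that the error in \eqref{eq:expansion} is zero for large $k$, which proves \eqref{eq:rational}.

Let $f(z)=z^{n-1}F_\gamma(z)$.
By Abel summation, $W_\gamma$ agrees outside a discrete set with the even meromorphic function
\[
g(t)=\tfrac12\big(f(e^{\mi t})+f(e^{-\mi t})\big).
\]
If $\gamma\neq1$, then $g$ vanishes for small $t>0$ by (W1).
If $\gamma=1$, then its Laurent series at $0$ is even, and is also odd by (W2).
In both cases $g=0$, which gives the remaining assertions.
\end{proof}

Since $F_\gamma(0)=1$, equation \eqref{eq:functional} shows that $F_\gamma$ vanishes to order exactly $2n-2$ at infinity.
Therefore
\begin{equation}\label{eq:degree}
h_\gamma(0)=1,\qquad \deg h_\gamma=\sum_{t\in\R/2\pi\Z}r_{\gamma,t}-(2n-2).
\end{equation}
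The same equation shows that $F_\gamma$ vanishes at each of the points $\pm1$ that is not a pole.

\subsection{The universal cover}\label{subsec:cover}
In this subsection and the next, $M=\Pi\ba X$ has spherical eigenvalues, $|\Pi|$ is odd and $L=2\pi$.
In particular, the geodesic flow is a free action of $S^1=\R/2\pi\Z$ on $SX$.
The symbols $K$, $W_\gamma$ and $C_{\gamma,t}$ refer to $X$.

\begin{proposition}\label{prop:cover}
If $M$ is real analytic, then $X$ has spherical eigenvalues.
\end{proposition}

\begin{proof}
The wave trace of $M$ is $|\Pi|^{-1}\sum_{\gamma\in\Pi}W_\gamma$.
It has discrete support, by Proposition~\ref{prop:rational} applied to $M$ and its identity map.
The terms with $\gamma\neq1$ vanish near $0$, so $W_1(t)=0$ for small $t\neq0$.
By Lemma~\ref{lem:analytic}, $W_1$ is analytic outside $2\pi\Z$.
Hence
\begin{equation}\label{eq:vanishing}
W_1=0\quad\text{on }(-2\pi,0)\cup(0,2\pi).
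\end{equation}

We claim that $D(t)=W_1(t+2\pi)-W_1(t)$ is analytic on all of $\R$.
This only needs proof near a point $t_0\in2\pi\Z$.
Let
\[
R(t,x,y)=K(t+2\pi,x,y)-K(t,x,y).
\]
The wave kernel of $M$ is $\sum_{\gamma}K(t,x,\gamma y)$, and it is $2\pi$-periodic in $t$.
Therefore
\begin{equation}\label{eq:R}
R(t,x,y)=-\sum_{\gamma\neq1}R(t,x,\gamma y).
\end{equation}
Every unit speed geodesic of $X$ returns to its starting point at the times $t_0$ and $t_0+2\pi$.
If $\gamma\neq1$ then $\gamma x\neq x$, so $R$ is analytic near $(t_0,x,\gamma x)$ by Lemma~\ref{lem:analytic}.
By \eqref{eq:R}, $R$ is analytic near $(t_0,x,x)$ for every $x$.
As $X$ is compact, $D(t)=\int_XR(t,x,x)\,dx$ is analytic near $t_0$.
This proves the claim.

By \eqref{eq:vanishing}, $D$ vanishes on $(-2\pi,0)$, hence everywhere.
So $W_1$ is $2\pi$-periodic, and its Fourier transform is supported in $\Z$.
This transform is a positive measure with an atom at each eigenvalue of $A$.
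Thus these eigenvalues are integers.
\end{proof}

\subsection{Invariant geodesics}\label{subsec:geodesics}
Let $N=SX/S^1$ be the space of oriented geodesics of $X$.
It is a closed symplectic manifold of dimension $4n-4$.
The Euler class $u$ of $SX\to N$ is represented by a nonzero multiple of the symplectic form.
The fixed point set of $\gamma\in\Pi$ is
\[
N^\gamma=\bigsqcup_{t\in\R/2\pi\Z}C_{\gamma,t}/S^1 .
\]
Its components are symplectic, so $u^{r-1}\neq0$ rationally on a component of dimension $2r-2$.
Both $\Pi$ and $S^1$ act freely on $SX$.
Hence, if $C_{\gamma,t}\neq\emptyset$, then $e^{\mi t}$ has the same order as $\gamma$.

\begin{lemma}\label{lem:N}
Over every field, $N$ has no cohomology in odd degrees.
Moreover, $\chi(N^\gamma)=\chi(N)\leq2n$ for every $\gamma\in\Pi$.
\end{lemma}

\begin{proof}
The space $SX$ is $(2n-3)$-connected, and $\dim H^{2n-2}(SX)\leq1$.
The Gysin sequence gives $H^i(N)=uH^{i-2}(N)$ for $0<i\leq2n-3$.
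It also shows that $u^{n-1}$ spans a subspace of codimension at most one in $H^{2n-2}(N)$.
By Poincar\'e duality, the odd cohomology vanishes and the total dimension is at most $2(n-1)+2$.

Since $\gamma$ fixes $u$ and has odd order, it acts trivially on $H^*(N;\Q)$.
The Lefschetz formula for maps of finite order now gives $\chi(N^\gamma)=\chi(N)$.
\end{proof}

\begin{proposition}\label{prop:spheres}
Let $\gamma\in\Pi$ with $\gamma\neq1$.
Every nonempty $C_{\gamma,t}$ is an integral homology sphere, and
\begin{equation}\label{eq:count}
\sum_{t\in\R/2\pi\Z}r_{\gamma,t}\leq2n.
\end{equation}
Moreover, if $\gamma^a\neq1$, then
\begin{equation}\label{eq:powers}
r_{\gamma^a,s}=\sum_{t\in\R/2\pi\Z,\ at=s}r_{\gamma,t}
\qquad\text{for all }s\in\R/2\pi\Z.
\end{equation}
\end{proposition}

\begin{proof}
We prove the first assertion by induction on the order $q$ of $\gamma$.

\smallskip
\noindent\textsl{Step 1: $N^\gamma$ has no rational cohomology in odd degrees.}
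If $q$ is prime, Smith's inequality \cite[Ch.~III]{Bredon} and Lemma~\ref{lem:N} give
\[
\dim H^*(N^\gamma;\Q)\leq\dim H^*(N^\gamma;\F_q)\leq\dim H^*(N;\F_q)=\chi(N^\gamma),
\]
and the claim follows.

Otherwise, let $p$ be a prime dividing $q$.
By induction, $C_{\gamma^p,pt}$ is empty or an integral homology sphere.
The map $\gamma^{-1}G^t$ acts on it with order dividing $p$, and its fixed point set is $C_{\gamma,t}$.
By Smith's theorem, $C_{\gamma,t}$ is empty or an $\F_p$-homology sphere.
In the second case it is a rational homology sphere of odd dimension.
The Gysin sequence then shows that the rational cohomology of $C_{\gamma,t}/S^1$ is generated by $u$.

\smallskip
\noindent\textsl{Step 2: a nonempty $C=C_{\gamma,t}$ is an integral homology sphere.}
Write $r=r_{\gamma,t}$.
Since $q$ is odd, $C$ and $-C=C_{\gamma,-t}$ are disjoint.
By Step~1, each contributes at least $r$ to $\chi(N^\gamma)$, and no component contributes negatively.
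Hence $r\leq n$.

For $a$ coprime to $q$ we have $C_{\gamma,t}=C_{\gamma^a,at}$ and $N^{\gamma^a}=N^\gamma$.
After changing the generator of $\langle\gamma\rangle$, we may thus assume that $t=2\pi/q$.

Let $P$ be the space of $H^1$ curves $c:\R\to X$ with $c(s+1)=\gamma c(s)$.
The circle $\R/q\Z$ acts on it by translation.
The space $P$ fibers over $X$ with fiber equivalent to $\Omega X$, so it is $(2n-3)$-connected.
It covers a component of the free loop space of $\langle\gamma\rangle\ba X$.
The latter manifold is an $\F_2$-homology sphere, hence orientable and spin.
By Theorem~\ref{thm:known}(5), the energy on $P$ is Morse--Bott, with even indices and orientable negative bundles.

The critical set at length $\ell>0$ is $C_{\gamma,\ell}$.
All critical lengths are multiples of $2\pi/q$, so $C$ is the set of minima.
The rational equivariant homology of $C_{\gamma,\ell}$ is the homology of $C_{\gamma,\ell}/S^1$, which lies in even degrees by Step~1.
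So all connecting maps in equivariant Morse theory vanish, and
\begin{equation}\label{eq:perfect}
H_i^{S^1}(P;\Q)\simeq\bigoplus_{B}H_{i-\operatorname{ind}B}(B/S^1;\Q),
\end{equation}
where $B$ runs over the connected critical manifolds.

For $i\leq2n-3$, the left-hand side has dimension at most one, by the connectivity of $P$.
The minimum set $C$ already contributes in degrees $0,2,\dots,2r-2$.
It follows that $C$ is connected, and that every other critical manifold has index at least
\[
i_0=\min(2r,2n-2).
\]
Ordinary Morse theory now gives $H_i(C;\Z)\simeq H_i(P;\Z)=0$ for $0<i\leq i_0-2$.
Since $r\leq n$ and $n\geq3$, we have $i_0-2\geq r-1$.
The contact manifold $C$ is orientable of dimension $2r-1$, so it is a homology sphere by Poincar\'e duality.
This completes the induction.

\smallskip
\noindent\textsl{Step 3: the numerical relations.}
A nonempty $C_{\gamma,t}/S^1$ now has rational cohomology $\Q[u]/(u^{r_{\gamma,t}})$, hence Euler characteristic $r_{\gamma,t}$.
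So \eqref{eq:count} follows from Lemma~\ref{lem:N}.
For \eqref{eq:powers}, apply the Lefschetz formula to $\gamma$ on $C_{\gamma^a,s}/S^1$.
It acts trivially on rational cohomology, and its fixed point set is the union of the $C_{\gamma,t}/S^1$ with $at=s$.
\end{proof}

\subsection{Multiplicity formula}
A representation $\rho:\Pi\to\Ot(2n)$ is \emph{fixed point free} if $1$ is not an eigenvalue of $\rho(\gamma)$ for any $\gamma\neq1$.
For a finite dimensional representation $(\tau,V_\tau)$ of $\Pi$, the \emph{$\tau$-twisted Laplacian} of $\Pi\ba X$ is the Laplacian on the equivariant functions $X\to V_\tau$.

\begin{theorem}\label{thm:description}
Let $M=\Pi\ba X$ be a closed connected Riemannian manifold of dimension $2n-1\geq5$ with spherical eigenvalues.
Assume that $\lambda_k$ and $\lambda_{k+1}$ are both eigenvalues of $M$ for infinitely many $k$, and that $M$ is real analytic or simply connected.
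Then $X$ is isospectral to $S^{2n-1}$, and there is a fixed point free representation $\rho:\Pi\to\Ot(2n)$ such that
\begin{equation}\label{eq:characters}
\sum_{k\geq0}\tr(\gamma|E_k)\,z^k=\frac{1-z^2}{\det(I-z\rho(\gamma))}
\qquad\text{for all }\gamma\in\Pi,
\end{equation}
where $E_k$ is the $\lambda_k$-eigenspace of $X$.
Consequently, the $\tau$-twisted Laplacians of $M$ and of $\rho(\Pi)\ba S^{2n-1}$ are isospectral for every $\tau$.
\end{theorem}

\begin{proof}
If $|\Pi|$ is even, this follows from Proposition~\ref{prop:period}(1) and \eqref{eq:Molien}.
Suppose that $|\Pi|$ is odd.
The integer $j$ of Proposition~\ref{prop:period}(2) divides two consecutive integers, so $L=2\pi$.
Then $X$ has spherical eigenvalues, by Proposition~\ref{prop:cover} or because $X=M$.
We apply Proposition~\ref{prop:rational} to $X$.

For $\gamma=1$, the denominator in \eqref{eq:rational} is $(1-z)^{2n-1}$.
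By \eqref{eq:degree}, $h_1$ has degree one and constant term $1$, and it vanishes at $-1$.
Thus
\[
F_1(z)=\frac{1+z}{(1-z)^{2n-1}},
\]
and $X$ is isospectral to $S^{2n-1}$.
In particular $\dim E_1=2n$.
We let $\rho$ be the orthogonal representation of $\Pi$ on $E_1$.

Now let $\gamma\neq1$.
The roots of the denominator in \eqref{eq:rational} have the same odd order as $\gamma$, so they differ from $\pm1$.
Hence $h_\gamma(1)=h_\gamma(-1)=0$.
On the other hand, \eqref{eq:degree} and \eqref{eq:count} give $\deg h_\gamma\leq2$.
Therefore $h_\gamma=1-z^2$, equality holds in \eqref{eq:count}, and
\[
F_\gamma(z)=\frac{1-z^2}{(1-\zeta_1z)\cdots(1-\zeta_{2n}z)},
\]
where the list $\zeta_1,\dots,\zeta_{2n}$ contains $e^{\mi t}$ exactly $r_{\gamma,t}$ times.

The coefficient of $z$ gives $\tr\rho(\gamma)=\sum_i\zeta_i$.
If $\gamma^a\neq1$, then by \eqref{eq:powers} the list attached to $\gamma^a$ is $\zeta_1^a,\dots,\zeta_{2n}^a$.
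Hence $\tr\rho(\gamma)^a=\sum_i\zeta_i^a$.
This also holds when $\gamma^a=1$, both sides being $2n$.
So the $\zeta_i$ are the eigenvalues of $\rho(\gamma)$.
This proves \eqref{eq:characters} and shows that $\rho$ is fixed point free.

By \eqref{eq:Molien}, $E_k$ and $\mathcal H_k$ are equivalent representations of $\Pi$.
The last assertion follows, since $\lambda_k$ has twisted multiplicity $\dim(E_k\otimes V_\tau)^\Pi$.
\end{proof}

\subsection{Cyclic fundamental group case}
For $s\in\Z^n$ and $b\in\Z$, consider the affine congruence lattice
\[
\mathcal L_{q,s,b}=\{a\in\Z^n: a_1s_1+\dots+a_ns_n\equiv b\pmod q\}.
\]

\begin{corollary}\label{cor:cyclic}
Let $M$ be as in Theorem~\ref{thm:description}, with $\Pi=\langle\gamma\rangle$ cyclic of order $q$.
There are integers $s_1,\dots,s_n$ coprime to $q$ such that, for every $b$, the Laplacian of $M$ twisted by the character $\gamma\mapsto e^{2\pi\mi b/q}$ has generating function
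\[
\frac{\vartheta_{\mathcal L_{q,s,b}}(z)}{(1-z^2)^{n-1}}.
\]
Two such twisted Laplacians, on manifolds of the same dimension, are isospectral if and only if their affine lattices have the same number of elements of each one-norm.
\end{corollary}

\begin{proof}
The matrix $\rho(\gamma)$ is a rotation with angles $2\pi s_i/q$, where each $s_i$ is coprime to $q$.
Theorem~\ref{thm:description} reduces the formula to the lens space $\Gamma_{q,s}\ba S^{2n-1}$, for which it is proved in \cite{Lauret}.
\end{proof}

\section{Isospectrality}
We return to a manifold that is isospectral to a spherical orbifold.

\subsection{Audibility of singularities}
When $-I\in\Gamma$, only the $\lambda_k$ with even $k$ occur, and Proposition~\ref{prop:period} allows $L=\pi$.
The next lemma will exclude this for subgroups of a torus.

\begin{lemma}\label{lem:parity}
Let $n$ and $m$ be odd.
Let $\Gamma$ be a subgroup of order $2^{2n-1}m$ of a maximal torus of $\SO(2n)$, with $-I\in\Gamma$.
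Then $F_\Gamma$ has a pole that is not a $2m$-th root of unity.
\end{lemma}

\begin{proof}
Suppose not.
By \eqref{eq:Molien} and \eqref{eq:theta},
\begin{equation}\label{eq:product}
\vartheta_{\mathcal L}(z)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\ \prod_{i=1}^n\frac{1-z^2}{1-2z\cos\theta_i(g)+z^2},
\end{equation}
where the $\theta_i(g)$ are the rotation angles of $g$.
So the poles of $\vartheta_{\mathcal L}$ have order at most $n$, and $\vartheta_{\mathcal L}(1/z)=(-1)^n\vartheta_{\mathcal L}(z)$.
Since $-I\in\Gamma$, it is a function of $w=z^2$.
It follows that
\[
h(w)=(1-w^m)^n\,\vartheta_{\mathcal L}(z)=\sum_i h_iw^i
\]
is a polynomial with integer coefficients which satisfies $h_i=h_{mn-i}$.

Only $g=I$ contributes a pole of order $n$ at $z=1$ in \eqref{eq:product}.
Hence
\[
h(1)=\frac{4^nm^n}{|\Gamma|}=2m^{n-1}\equiv2\pmod4 .
\]
On the other hand, $\mathcal L=-\mathcal L$ gives $\vartheta_{\mathcal L}\equiv1\pmod2$, so $h\equiv(1-w^m)^n\pmod2$.
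Since $mn$ is odd,
\[
h(1)=2\sum_{i<mn/2}h_i\equiv2\sum_{l<n/2}\binom nl=2^n\equiv0\pmod4 .
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $\Gamma$ be a finite subgroup of $\Ot(2n)$ that is not exceptional.
Let $M$ be a closed Riemannian manifold isospectral to $\Gamma\ba S^{2n-1}$.
If $|\Gamma|$ is odd, assume that $M$ is real analytic.
Then $\Gamma$ acts freely on $S^{2n-1}$.
\end{theorem}

\begin{proof}
The eigenvalue $0$ is simple, so $M$ is connected.
By Weyl's law, $\dim M=2n-1$ and $\vol(M)=\vol(S^{2n-1})/|\Gamma|$.
Thus $M=\Pi\ba X$ has spherical eigenvalues.
By Lemma~\ref{lem:spherical}(2), it suffices to show that $M$ is isospectral to a spherical space form of curvature one.

If $|\Pi|$ is even, $M$ is such a space form by Proposition~\ref{prop:period}(1).
Suppose that $m=|\Pi|$ is odd, and write $L=2\pi/j$.
Theorem~\ref{thm:known}(3) gives
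\begin{equation}\label{eq:order}
|\Gamma|=j^{2n-1}m .
\end{equation}
By Lemma~\ref{lem:spherical}(1) and Proposition~\ref{prop:period}(2), $j$ divides $k+n-1$ for all large even $k$.
So $j\leq2$.

Assume that $j=2$.
Then $n$ is odd.
Moreover, $\lambda_k$ is not an eigenvalue for large odd $k$, so $-I\in\Gamma$ by Lemma~\ref{lem:spherical}(1).
In view of \eqref{eq:order}, the group $\Gamma$ lies in a maximal torus, as it is not exceptional.
The $m$-th iterate of a closed geodesic of $M$ lifts to a closed geodesic of $X$.
Hence the lengths of the closed geodesics of $M$ are multiples of $\pi/m$.
By Proposition~\ref{prop:rational}, all poles of $F_M=F_\Gamma$ are $2m$-th roots of unity.
This contradicts Lemma~\ref{lem:parity}.

Therefore $j=1$.
By \eqref{eq:order}, $|\Gamma|$ is odd, so $M$ is analytic and $-I\notin\Gamma$.
By Lemma~\ref{lem:spherical}(1), every large $\lambda_k$ is an eigenvalue of $M$.
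Theorem~\ref{thm:description} now shows that $M$ is isospectral to the space form $\rho(\Pi)\ba S^{2n-1}$.
\end{proof}

Every cyclic subgroup of $\SO(2n)$ lies in a maximal torus, and no group is exceptional when $n$ is even.
We obtain the following.

\begin{corollary}
No closed real analytic Riemannian manifold is isospectral to a singular orbifold lens space of odd dimension at least five, or to a singular spherical orbifold of dimension $4l+3\geq7$.
\end{corollary}

\subsection{More remarks}\label{subsec:remarks}

\begin{remark}
Analyticity is used only in Proposition~\ref{prop:cover}.
Theorems~\ref{thm:description} and~\ref{thm:main} therefore hold for every smooth $M$ whose universal cover has spherical eigenvalues.
We have not proved that this condition is automatic for smooth metrics.
\end{remark}

\begin{remark}
For odd $n$, the group of diagonal matrices in $\SO(2n)$ is exceptional.
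Its generating function is $(1+z^{2n})/(1-z^2)^{2n-1}$, which has poles only at $\pm1$.
So Lemma~\ref{lem:parity} fails for this group.
The proof of Theorem~\ref{thm:main} still shows what a counterexample with an exceptional group would be: a quotient, by a group of odd order, of a topological sphere all of whose prime geodesics have length $\pi$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:description}, if the round $S^{2n-1}$ is determined by its spectrum among analytic manifolds, then every analytic manifold satisfying the hypotheses of that theorem has constant curvature one.
For $S^5$ this is the case, by Tanno's theorem \cite{Tanno}.
Our arguments do not decide it in higher dimensions.
\end{remark}

\end{document}
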